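\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\hh}{\mathrm h}
\newcommand{\vv}{\mathrm v}
\newcommand{\bb}{\bar b}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Djl}{\Delta_j\Delta_\ell^{\mathrm v}}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

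\title[Stability and instability for 3-D MHD system]{On the stability and instability of the 3-D MHD system near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the viscous, non-resistive, incompressible MHD system in $\R^3$ near the equilibrium $(b,u)=(e_3,0)$. We prove global existence and stability when the velocity is small in $\dot B^{1/2}_{2,1}$ and the $H^3$ norms of the magnetic perturbation on horizontal unit slabs are small in $\ell^1$. No support condition and no admissible condition is imposed. Under a mild low frequency assumption on the velocity, the solution decays like $t^{-1/4}$ in $H^2$. For every non-admissible magnetic field this rate is exact, and the Lipschitz norm of the velocity is not integrable in time. Finally, $\ell^1$ cannot be replaced by $\ell^q$ for any $q>1$. In particular, perturbations which are arbitrarily small in $H^m(\R^3)$, with $m$ arbitrarily large, can become arbitrarily large in $H^\sigma(\R^3)$ for any given $\sigma>0$.
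\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of solutions to the incompressible magnetohydrodynamical (MHD) system with viscosity and without resistivity:
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\p_tb+u\cdot\na b=b\cdot\na u,\qquad (t,x)\in\R^+\times\R^3,\\
\p_tu+u\cdot\na u-\D u+\na p=b\cdot\na b,\\
\dv u=\dv b=0,\\
(b,u)|_{t=0}=(b_0,u_0)\quad\text{with}\quad b_0=e_3+\phi.
\end{array}\right.
\end{equation}
Here $b$ is the magnetic field, $u$ the velocity, $p$ the pressure and $e_3=(0,0,1)$. The system is locally well-posed \cite{FMRR,CMRR}. It is a model case for the conjecture of Califano and Chiuderi \cite{CC} that MHD energy is dissipated at a rate which does not depend on the resistivity.

\medbreak
Global solutions near a uniform field were obtained by Lin, Xu and Zhang \cite{LXZ} in 2-D and by Xu and Zhang \cite{XZ} in 3-D. They required $b_0$ to be \emph{admissible}, that is,
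\begin{equation}\label{adm}
\int_\R\phi(\Gamma(s))\,ds=0\quad\text{for every integral curve $\Gamma$ of $b_0$}.
\end{equation}
In 2-D this requirement was dropped by Ren, Wu, Xiang and Zhang \cite{RWXZ}, and Ding, Pan and Zhu \cite{DPZ} later showed that smallness in $H^2(\R^2)$ is enough.

In 3-D, the theorem of Abidi and Zhang \cite{AZ} gives global existence without \eqref{adm} when $u_0$ is small in $\dot B^{1/2}_{2,1}$ and $\phi$ is a small multiple of a fixed $C^3_c$ field. When $\phi=0$ and $u_0$ is small in four anisotropic norms, it also gives the decay rate $t^{-1/4}$ in $H^2$. Deng and Zhang \cite{DZ} stated the rate $t^{-1/2}$ for small multiples of a $C_c^\infty$ field and very regular $u_0$. We come back to both papers in Remark \ref{rmk2}. Cai, Han and Zhao \cite{CHZ} gave an energy proof for small $H^3$ data, assuming that $b_0$ is admissible and that $\phi$ is supported in a slab. For periodic domains and sheared fields, see \cite{PZZ,JXY,CHZ2}.

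The results on $\R^3$ just quoted are all stated for $\phi$ compactly supported in the direction of the background field. Our purpose is to determine how much decay in that direction is needed for stability, and to find the true decay rate when \eqref{adm} fails.

\medbreak
We first introduce the function spaces. Write $x=(x_\hh,x_3)$ and $\xi=(\xi_\hh,\xi_3)$. As in \cite{BCD}, let $\chi$ be a smooth function on $\R^+$, equal to $1$ on $[0,\frac34]$ and supported in $[0,\frac43]$, and let $\varphi(\tau)=\chi(\tau/2)-\chi(\tau)$. Set $\D_j=\varphi(2^{-j}|D|)$ and $\D^\vv_\ell=\varphi(2^{-\ell}|D_3|)$. The Besov norms are $\|g\|_{\dot B^s_{2,r}}=\|(2^{js}\|\D_jg\|_{L^2})_j\|_{\ell^r(\Z)}$.

\begin{defi}
Let $\Sigma_n=\R^2\times]n,n+1[$. For $m\in\mathbb N$, $q\in[1,\infty]$ and $g\in H^m_{\rm loc}(\R^3)$, we set
\[
\|g\|_{\ell^qH^m}=\bigl\|(\|g\|_{H^m(\Sigma_n)})_n\bigr\|_{\ell^q(\Z)}.
\]
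\end{defi}

Thus $\ell^2H^m=H^m$, and $g\in\ell^1H^m$ as soon as $(1+x_3^2)^{\kappa}g\in H^m$ for some $\kappa>1/4$. We denote by $\Phi(t)$ the flow of $u$, and we write $\w t=1+t$. Our main result is the following.

\begin{thm}\label{thm1}
There are absolute constants $c_0,C>0$ with the following property. Let $u_0\in H^s$, $s\in]3/2,3]$, and $\phi\in\ell^1H^3$ be divergence free, and assume that
\begin{equation}\label{small}
\e:=\|u_0\|_{\dot B^{1/2}_{2,1}}+\|\phi\|_{\ell^1H^3}\le c_0.
\end{equation}
Then \eqref{mhd} has a unique global solution with $(u,b-e_3)\in C(\R^+;H^s)$, $\na u\in L^2_{\rm loc}(\R^+;H^s)$ and $\na p\in C(\R^+;H^{s-1})$. For all $t\ge0$,
\begin{equation}\label{lip}
\|\na\Phi(t)-Id\|_{L^\infty}+\|b(t)-e_3\|_{L^\infty}+\int_t^{2t+1}\|\na u\|_{L^\infty}\,dt'\le C\e.
\end{equation}
If $s\ge2$, then
\begin{equation}\label{stab}
\|(u,b-e_3)(t)\|_{H^2}\le C\bigl(\|u_0\|_{H^2}+\|\phi\|_{\ell^1H^3}\bigr).
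\end{equation}
If in addition $u_0\in\dot B^{-1/2}_{2,\infty}$, then
\begin{equation}\label{decay}
\|(u,b-e_3)(t)\|_{H^2}\le C\bigl(\|u_0\|_{H^2}+\|u_0\|_{\dot B^{-1/2}_{2,\infty}}+\|\phi\|_{\ell^1H^3}\bigr)\w t^{-\frac14}.
\end{equation}
\end{thm}

The next two theorems show that both the conclusions and the summability assumption are sharp.

\begin{thm}\label{thm2}
Under the assumptions which lead to \eqref{decay}, suppose that $b_0$ is not admissible. Then there is $c>0$, depending on the data, such that for all large $t$,
\begin{equation}\label{lower}
\|b(t)-e_3\|_{L^2}\ge c\,t^{-\frac14}\quad\text{and}\quad\int_0^t\|\na u\|_{L^\infty}\,dt'\ge c\log t.
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
Let $q\in]1,\infty[$, $m\in\mathbb N$, $\sigma\in]0,1]$ and $\eta\in]0,1[$. There exist a divergence free $\phi\in C_c^\infty(\R^3)$ with $\|\phi\|_{\ell^qH^m}\le\eta$, and a time $T>0$, such that the solution of \eqref{mhd} with $u_0=0$ is smooth on $[0,T]$ and satisfies
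\begin{equation}\label{growth}
\|b(T)-e_3\|_{L^q(\R_{x_3};H^\sigma(\R^2))}\ge\eta^{-1}\quad\text{and}\quad\|\na\Phi(T)\|_{L^\infty}\ge\eta^{-1}.
\end{equation}
In particular, for $q=2$ one has $\|b_0-e_3\|_{H^m}\le\eta$ and $\|b(T)-e_3\|_{H^\sigma}\ge\eta^{-1}$.
\end{thm}

\begin{rmk}
(1) Theorem \ref{thm1} contains the main theorem of \cite{AZ} and the existence theorem of \cite{CHZ}. The estimate \eqref{decay} allows $\phi\ne0$ and requires no smallness beyond \eqref{small}. The decay hypothesis of \cite{AZ} implies $u_0\in H^2$ and $\|\D_ju_0\|_{L^2}\lesssim2^{3j/2}$, so it is stronger than ours.

(2) By Theorem \ref{thm3}, the bound \eqref{lip} fails if $\ell^1H^3$ is replaced by $\ell^qH^m$ with $q>1$. Moreover, the equilibrium is Lyapunov unstable in $H^\sigma(\R^3)$ for every $\sigma>0$, whereas the energy identity makes it stable in $L^2$. So the 2-D stability result of \cite{DPZ} has no 3-D counterpart. This is a long time effect for smooth data, unrelated to the short time norm inflation at low regularity studied in \cite{BGG,Wa}. We do not decide whether all small $H^m$ data give global solutions.
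\end{rmk}

\begin{rmk}\label{rmk2}
Non-admissible fields are common. An example is the small twist $\phi=\zeta(x_3)\Omega(|x_\hh|)(-x_2,x_1,0)$ with $\zeta,\Omega\in C_c^\infty$, $\Omega\not\equiv0$ and $\int\zeta\ne0$. Its field lines turn by the total angle $\Omega\int\zeta$ around the axis. For such data, \eqref{lower} rules out two assertions in the arXiv versions of earlier papers: the bound on $\int_0^\infty\|\na u\|_{L^\infty}dt$ through which existence is derived in \cite{AZ}, and the rate $t^{-1/2}$ in \cite[Theorem 1.1]{DZ}. Both papers use a corrector $\widetilde Y$ which is compactly supported in the vertical variable and whose vertical derivative is $-\phi$ along the field lines. Such a corrector exists only when \eqref{adm} holds. The existence statement of \cite{AZ} is nevertheless true, by Theorem \ref{thm1}, whose proof does not rely on it.
\end{rmk}

Let us describe the method. The Lagrangian formulation and the anisotropic Littlewood--Paley decomposition come from \cite{LXZ,XZ,AZ}. When \eqref{adm} fails, the initial displacement has different limits at the two ends of a field line, and its critical anisotropic norm diverges logarithmically. The new step is to freeze, at time $t$, its vertical frequencies below $t^{-1/2}$ and to treat them only as a multiplier. The rest is estimated on dyadic time intervals, in a norm which changes with time.

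For Theorem \ref{thm3} we use data varying slowly in $x_3$, as in reduced MHD \cite{St} and in \cite{CG}. The limit dynamics is a $2\frac12$-dimensional magnetic relaxation. Beekie, Friedlander and Vicol \cite{BFV} observed that such flows make gradients grow for Moffatt's equations on the torus; see also \cite{MN}. We adapt their mechanism and transfer it to finite energy solutions of \eqref{mhd}.

\medbreak
\noindent{\bf Notation.} We write $a\lesssim a'$ for $a\le Ca'$. The constants are absolute in Sections \ref{S2}--\ref{S5}. We set $\bb=b-e_3$, $\Q=\na\D^{-1}\dv$ and $L^r_\vv(L^q_\hh)=L^r(\R_{x_3};L^q(\R^2_{x_\hh}))$. When indices $j,\ell$ are present, $\la=2^j$ and $\mu=2^\ell$. Note that $\Djl=0$ unless $\mu\le4\la$, and sums over $(j,\ell)$ are restricted accordingly.

\section{Lagrangian formulation of \eqref{mhd}}\label{S2}

We use the following local result.

\begin{prop}[{\cite[Proposition 6.1]{XZ}}]\label{local}
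Let $s>3/2$ and let $u_0,\phi\in H^s$ be divergence free. Then \eqref{mhd} has a unique maximal solution on some $[0,T^*[$ such that $(u,\bb)\in C([0,T];H^s)$, $\na u\in L^2(0,T;H^s)$ and $\na p\in C([0,T];H^{s-1})$ for all $T<T^*$. If $T^*<\infty$, then
\[
\int_0^{T^*}\bigl(\|\na u\|_{L^\infty}+\|b\|_{L^\infty}^2\bigr)\,dt=\infty.
\]
\end{prop}

In particular $T^*$ does not depend on $s$. We may therefore take $s\le2$ in Sections \ref{S2}--\ref{S5}, where \eqref{small} is always assumed with $c_0$ small. The next lemma straightens the initial field lines. Its proof is given in the Appendix.

\begin{lem}\label{straight}
There is a volume preserving $C^1$ diffeomorphism $X_0(z)=z+Y_0(z)$ of $\R^3$ such that
\begin{equation}\label{Y0}
Y_0(z)=\int_{-\infty}^{z_3}\beta(z_\hh,z_3')\,dz_3'\quad\text{with}\quad\beta=\phi\circ X_0,
\end{equation}
and
\begin{equation}\label{Y0est}
\|Y_0\|_{W^{1,\infty}}+\|Y_0\|_{\ell^\infty H^3}+\|\beta\|_{\ell^1H^3}\lesssim\|\phi\|_{\ell^1H^3}.
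\end{equation}
Composition with $X_0$ is bounded on $H^r$ for $r\in[0,3]$, on $\dot B^{1/2}_{2,1}$ and on $\dot B^{-1/2}_{2,\infty}$, with absolute bounds.
\end{lem}

Since $\p_3X_0=b_0\circ X_0$, the integral curves of $b_0$ are the curves $X_0(z_\hh,\cdot)$. Hence $b_0$ is admissible if and only if
\begin{equation}\label{hol}
\mathfrak g(z_\hh):=Y_0(z_\hh,+\infty)=\int_\R\beta(z_\hh,z_3)\,dz_3
\end{equation}
vanishes identically. Note that $\mathfrak g\in H^3(\R^2)$. By \eqref{Y0est} and Bernstein's inequalities,
\begin{equation}\label{beta}
\|\D_j\beta\|_{L^1_\vv(L^2_\hh)}+\mu^{-\frac12}\|\Djl\beta\|_{L^2}\lesssim(1+\la)^{-3}\|\phi\|_{\ell^1H^3}.
\end{equation}

We now define
\[
X(t)=\Phi(t)\circ X_0=z+Y(t),\qquad W=Y-Y_0,\qquad A=(\na X)^{-1},\qquad P=p\circ X,
\]
where $p=\D^{-1}\dv\dv(\bb\otimes\bb-u\otimes u)$. The magnetic equation gives $b(t)\circ\Phi(t)=\na\Phi(t)b_0$. Therefore
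\[
Y_t=u\circ X,\qquad\p_3Y=\bb\circ X,\qquad\p_3^2Y=(b\cdot\na b)\circ X,\qquad\det\na X=1.
\]
The last identity shows that $A-Id$ is a polynomial in $\na Y$ without constant term. Piola's identity gives $(\p_ig)\circ X=A_{ki}\p_k(g\circ X)=\p_k(A_{ki}\,g\circ X)$. Thus $Y$ solves
\begin{equation}\label{lag}
Y_{tt}-\D Y_t-\p_3^2Y=f,\qquad Y|_{t=0}=Y_0,\qquad Y_t|_{t=0}=Y_1:=u_0\circ X_0,
\end{equation}
with
\begin{equation}\label{f}
\begin{split}
f&=\dv\bigl((AA^T-Id)\na Y_t\bigr)-A^T\na P=\dv F,\\
F_{ik}&=(AA^T-Id)_{kl}\,\p_lY^i_t-A_{ki}P.
\end{split}
\end{equation}
The pressure equation becomes $\dv(AA^T\na P)=\dv(AQ)$, that is,
\begin{equation}\label{P}
\begin{split}
\na P&=\Q\bigl(AQ-(AA^T-Id)\na P\bigr),\\
Q^i&=A_{kl}\,\p_k\bigl(\p_3Y^l\p_3Y^i-Y^l_tY^i_t\bigr).
\end{split}
\end{equation}

If $u\in L^1(0,T;H^r)$ with $r>5/2$, then $\Phi-Id\in C([0,T];H^r)$, and composition with $\Phi(t)$ is bounded on $H^{r'}$ for $0\le r'\le r$, uniformly on $[0,T]$; see \cite{BV}. Together with Lemma \ref{straight}, this gives for every $T<T^*$
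\begin{equation}\label{reg}
W\in C([0,T];H^{s+1}),\qquad Y_t\in L^2(0,T;H^{s+1}),\qquad P\in L^\infty(0,T;H^s).
\end{equation}

Finally we introduce the frozen part of the displacement and the remainder:
\[
Y^\flat(t)=\chi(\w t^{\frac12}|D_3|)Y_0,\qquad\bar Y(t)=Y(t)-Y^\flat(t).
\]
The Fourier transform of $Y_0-Y^\flat(t)$ is $(i\xi_3)^{-1}\bigl(1-\chi(\w t^{1/2}|\xi_3|)\bigr)\widehat\beta$. Hence $\bar Y\in C([0,T];H^{s+1})$.

\section{Estimates related to Littlewood--Paley theory}\label{S3}

Let $K(t,\xi)$ solve $K''+|\xi|^2K'+\xi_3^2K=0$ with $K(0)=0$ and $K'(0)=1$. Let $K_0=K'+|\xi|^2K$, so that $K_0(0)=1$ and $K_0'=-\xi_3^2K$. We put
\[
\omega=\min(\la^2,\mu^2/\la^2)\le16.
\]

\begin{lem}\label{kernel}
One has $|K'|+|\xi_3K|\le2$ and $|K|\le t$. On the spectrum of $\Djl$,
\begin{equation}\label{Kest}
|K|\lesssim\frac{e^{-c\omega t}}{\la^2+\mu},\qquad|K'|\lesssim e^{-c\la^2t}+\frac\omega{\la^2}e^{-c\omega t},\qquad|K_0|\lesssim e^{-c\omega t}.
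\end{equation}
Let $m_\infty(t)$, $m_1(t)$ and $m_2(t)$ be the suprema over that spectrum of $\la^2|K|$, $\la^2|K'|$ and $\la(|K'|+\mu|K|)$ respectively. Then for $r\in\{1,2,\infty\}$,
\begin{equation}\label{mr}
\|m_r\|_{L^r(t,\infty)}\lesssim e^{-c\omega t}\quad\text{and}\quad\|m_r\|_{L^r(0,t)}\lesssim\min(1,\la\sqrt t).
\end{equation}
\end{lem}

\begin{proof}
The first bounds hold because $|K'|^2+\xi_3^2K^2$ is nonincreasing.

If $|\xi_3|\le|\xi|^2/4$, then $K=(e^{-\nu_-t}-e^{-\nu_+t})/(\nu_+-\nu_-)$, where $\nu_+\sim\nu_+-\nu_-\sim\la^2$ and $\nu_-=\xi_3^2/\nu_+\sim\omega$. If $|\xi_3|\ge|\xi|^2/4$, then $\omega\sim\la^2$. In that case $G=|K'|^2+\xi_3^2K^2+\frac18|\xi|^2KK'$ is equivalent to $|K'|^2+\xi_3^2K^2$ and satisfies $G'\le-c|\xi|^2G$. Both cases give \eqref{Kest}.

Since $\la\mu/(\la^2+\mu)\le\sqrt\omega$, we deduce $m_r\lesssim\la^{2/r}e^{-c\la^2t}+\omega^{1/r}e^{-c\omega t}$. We also have $m_\infty\le\la^2t$, $m_1\lesssim\la^2$ and $m_2\lesssim\la$. This proves \eqref{mr}.
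\end{proof}

\begin{defi}
For $t\ge0$ and $k\in\{0,1\}$, let
\[
\kappa(t)=\frac{\mu\w t^{1/2}}{1+\la},\qquad w(t)=\mu^{\frac12}\bigl(1+\kappa(t)^{-\frac14}\bigr)=\mu^{\frac12}+\w t^{-\frac18}(1+\la)^{\frac14}\mu^{\frac14},
\]
and, for $g\in L^2$,
\[
\|g\|_{\cN^k(t)}=\sum_{j,\ell}\la^kw(t)\|\Djl g\|_{L^2}.
\]
We also set $J(t)=[(t-1)_+/2,\,t]$.
\end{defi}

The first term of $w(t)$ gives the norm $\mathcal B^{k,1/2}$ used in \cite{AZ}. For $\tau\in J(t)$ we have $\w t/2\le\w\tau\le\w t$, so the norms $\cN^k(\tau)$ and $\cN^k(t)$ are uniformly equivalent. By Bernstein's inequalities,
\begin{equation}\label{emb}
\|g\|_{L^\infty}\lesssim\|g\|_{\cN^1(t)}\sim\|\na g\|_{\cN^0(t)},\qquad H^{k+r}\subset\cN^k(t)\quad\text{for }r>\tfrac12.
\end{equation}
The operator $\Q$ is bounded on $\cN^k(t)$. Since $\mu\le4\la$, we also have
\begin{equation}\label{kappa}
\kappa(t)^2\le16\,\omega\w t.
\end{equation}

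We turn to product laws, first in the vertical variable. Set
\[
|g|_{\sigma,q}=\sum_\ell2^{\ell\sigma}\|\D^\vv_\ell g\|_{L^2_\vv(L^q_\hh)},\qquad\|a\|_{V_q}=\|a\|_{L^\infty_\vv(L^q_\hh)}+\|\p_3a\|_{L^1_\vv(L^q_\hh)}.
\]

\begin{lem}\label{vert}
Let $1/q=1/q_1+1/q_2\le1$. For $\sigma\in\{\frac14,\frac12\}$ one has
\begin{equation}\label{v1}
|ag|_{\sigma,q}\lesssim|a|_{\frac12,q_1}|g|_{\sigma,q_2}.
\end{equation}
If instead $a\in V_{q_1}$ has its spectrum in $\{|\xi_3|\le2\rho\}$, then
\begin{equation}\label{v2}
\begin{split}
|ag|_{\frac14,q}&\lesssim\|a\|_{V_{q_1}}|g|_{\frac14,q_2},\\
|ag|_{\frac12,q}&\lesssim\|a\|_{V_{q_1}}\bigl(|g|_{\frac12,q_2}+\rho^{\frac14}|g|_{\frac14,q_2}\bigr).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Write $g=\sum_kg_k$ with $g_k=\D_k^\vv g$, and let $\widetilde\D^\vv_\ell=\sum_{|\ell'-\ell|\le2}\D^\vv_{\ell'}$. Then
\[
\|\D^\vv_\ell(ag_k)\|_{L^2_\vv(L^q_\hh)}\lesssim\|g_k\|_{L^2_\vv(L^{q_2}_\hh)}\times
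\begin{cases}\|a\|_{L^\infty_\vv(L^{q_1}_\hh)}&\text{if }\ell\le k+4,\\[2pt]
2^{k/2}\|\widetilde\D^\vv_\ell a\|_{L^2_\vv(L^{q_1}_\hh)}&\text{if }\ell\ge k+5.\end{cases}
\]
Multiply by $2^{\ell\sigma}$ and sum in $\ell$. The first range contributes the factor $2^{k\sigma}\|a\|_{L^\infty_\vv(L^{q_1}_\hh)}$, and the second one at most $2^{k\sigma}|a|_{1/2,q_1}$. As $\|a\|_{L^\infty_\vv(L^{q_1}_\hh)}\lesssim|a|_{1/2,q_1}$, we get \eqref{v1}.

For \eqref{v2} we use $\|\widetilde\D^\vv_\ell a\|_{L^2_\vv(L^{q_1}_\hh)}\lesssim2^{-\ell/2}\|a\|_{V_{q_1}}$ in the second range. When $\sigma=\frac14$, the sum in $\ell$ is geometric and gives $2^{k/4}$. When $\sigma=\frac12$, only the indices with $2^k\le2^\ell\lesssim\rho$ occur. They give at most $2^{k/2}\log(2+2^{-k}\rho)$, and only when $2^k\lesssim\rho$. This is $\lesssim\rho^{1/4}2^{k/4}$.
\end{proof}

\begin{lem}\label{prod}
Let $k\in\{0,1\}$ and $t\ge0$. Then
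\begin{equation}\label{p1}
\|ag\|_{\cN^k(t)}\lesssim\|a\|_{\cN^1(t)}\|g\|_{\cN^k(t)}.
\end{equation}
If instead $a\in L^\infty_\vv(L^2_\hh)$ has its spectrum in $\{|\xi_3|\le2\w t^{-1/2}\}$, then
\begin{equation}\label{p2}
\|ag\|_{\cN^k(t)}\lesssim[a]\,\|g\|_{\cN^k(t)},\qquad[a]:=\sum_j2^j(1+2^j)^{\frac14}\|\D_ja\|_{V_2}.
\end{equation}
\end{lem}

\begin{proof}
Let $N_j(g)=|g|_{1/2,2}+\w t^{-1/8}(1+2^j)^{1/4}|g|_{1/4,2}$, so that $\|g\|_{\cN^k(t)}=\sum_j2^{jk}N_j(\D_jg)$. Put $\alpha_j=N_j(\D_ja)$ in the first case, and $\alpha_j=(1+2^j)^{1/4}\|\D_ja\|_{V_2}$ in the second. We claim that
\begin{equation}\label{tri}
N_i\bigl(\D_i(\D_ja\,\D_{j'}g)\bigr)\lesssim2^{\min(i,j,j')}\alpha_jN_{j'}(\D_{j'}g).
\end{equation}
Apply Lemma \ref{vert} with $(q_1,q_2,q)$ equal to $(2,2,1)$, $(\infty,2,2)$ or $(2,\infty,2)$, according to whether the minimum is $i$, $j$ or $j'$. The horizontal Bernstein inequality brings the exponent which differs from $2$ back to $2$, at the cost $2^{\min(i,j,j')}$.

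It remains to place the weight $(1+2^i)^{1/4}$. The left side of \eqref{tri} vanishes unless $2^i\lesssim\max(2^j,2^{j'})$. In the first case, we apply \eqref{v1} with the index $\sigma=\frac14$ on the factor of higher frequency. In the second case, we use \eqref{v2} with $\rho=\w t^{-1/2}$, together with $1+2^i\lesssim(1+2^j)(1+2^{j'})$. This proves \eqref{tri}.

If $|j-j'|\ge5$, only the indices with $|i-\max(j,j')|\le3$ contribute. Otherwise only those with $i\le j'+8$ do. In both situations, the sum of $2^{ik}2^{\min(i,j,j')}$ over these indices is $\lesssim2^j2^{j'k}$. Summing \eqref{tri} gives the lemma.
\end{proof}

The function $\D_j\na Y^\flat(t)$ is the primitive in $z_3$, vanishing at $-\infty$, of $\chi(\w t^{1/2}|D_3|)\D_j\na\beta$. Hence \eqref{beta} gives, uniformly in $t$,
\begin{equation}\label{frozen}
[\na Y^\flat(t)]\lesssim\e\sum_j\la^2(1+\la)^{\frac14-3}\lesssim\e.
\end{equation}

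\section{$L^1(J(t);\cN^1(t))$ estimate of $\na Y_t$}\label{S4}

For $t<T^*$ we set
\[
\cY(t)=\|\na\bar Y(t)\|_{\cN^1(t)}+\|\na Y_t\|_{L^1(J(t);\cN^1(t))}+\|(Y_t,\p_3Y)\|_{L^2(J(t);\cN^1(t))}.
\]
By Section \ref{S2} and \eqref{emb}, $\cY$ is finite and continuous. We begin with the linear estimate, a time localized version of \cite[Lemma 4.1]{AZ}.

\begin{lem}\label{linear}
For $t<T^*$ one has $\displaystyle\cY(t)\lesssim\e+\sup_{\tau\le t}\|f\|_{L^1(J(\tau);\cN^0(\tau))}$.
\end{lem}

\begin{proof}
The function $W$ solves $W_{tt}-\D W_t-\p_3^2W=\p_3\beta+f$ with data $(0,Y_1)$. Let $*$ denote convolution in time on $[0,t]$. Duhamel's formula gives
\begin{equation}\label{duh}
\begin{split}
\widehat{Y_t}&=K'\widehat{Y_1}+i\xi_3K\widehat\beta+K'*\widehat f,\\
\widehat{\p_3Y}&=i\xi_3K\widehat{Y_1}+K_0\widehat\beta+i\xi_3K*\widehat f,\\
\widehat{\bar Y}&=K\widehat{Y_1}+(i\xi_3)^{-1}\bigl(K_0-\chi(\w t^{\frac12}|\xi_3|)\bigr)\widehat\beta+K*\widehat f.
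\end{split}
\end{equation}
We estimate each dyadic block and then sum, using Minkowski's inequality for the $L^2$ norm in time. We write $\kappa=\kappa(t)$.

\smallskip\noindent$\bullet$ \underline{The contribution of $Y_1$.}
We have $\w t^{-1/8}\min(1,\la\sqrt t)\le\la^{1/4}$ and $\mu\le4\la$. So \eqref{mr} bounds this contribution by
\[
\sum_{j,\ell}w(t)\min(1,\la\sqrt t)\|\Djl Y_1\|_{L^2}\lesssim\sum_{j,\ell}\la^{\frac14}\mu^{\frac14}\|\Djl Y_1\|_{L^2}\lesssim\|Y_1\|_{\dot B^{1/2}_{2,1}}\lesssim\e.
\]

\noindent$\bullet$ \underline{The contribution of $\beta$.}
By \eqref{beta},
\begin{equation}\label{wb}
w(t)\|\Djl\beta\|_{L^2}\lesssim\e\mu(1+\kappa^{-\frac14})(1+\la)^{-3}.
\end{equation}
For $\tau\in J(t)$ we have $\tau\ge\w t/2-1$. Recall also that $\omega\le16$ and $\la^2\mu/(\la^2+\mu)\le\la\sqrt\omega$. Thus \eqref{Kest} and \eqref{kappa} show that, on the block and uniformly in $\tau\in J(t)$,
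\[
\w t\,\la^2\mu|K(\tau)|+\w t^{\frac12}\la\bigl(\mu|K(\tau)|+|K_0(\tau)|\bigr)\lesssim\la\w t^{\frac12}e^{-c\kappa^2}.
\]
Since $\mu\w t^{1/2}=(1+\la)\kappa$, the contribution to the last two terms of $\cY(t)$ is
\[
\lesssim\e\sum_j\la(1+\la)^{-2}\sum_\ell(\kappa+\kappa^{\frac34})e^{-c\kappa^2}\lesssim\e.
\]
By \eqref{wb}, the contribution to the first term of $\cY(t)$ is at most $C\e\sum_j(1+\la)^{-3}S_j$, where
\[
S_j=\la^2\sum_\ell(1+\kappa^{-\frac14})\sup\bigl|K_0(t)-\chi(\w t^{\frac12}|\xi_3|)\bigr|
\]
and the supremum is over the block. Let $\varrho=\mu\w t^{1/2}$.

If $\varrho\le\frac14$, then $\chi=1$ on the block, and $K_0'=-\xi_3^2K$ gives $|K_0-1|\lesssim\min(1,\varrho^2/\la^2)\le\varrho/\la$. These indices add $O(\la(1+\la)^{1/4})$ to $S_j$.

If $\varrho>\frac14$, then $\kappa\gtrsim(1+\la)^{-1}$. Moreover $|K_0-\chi|\lesssim e^{-c\kappa^2}$, because $\chi$ vanishes on the block unless $\kappa\le2$. These indices add $O(\la^2(1+\la)^{1/4})$ to $S_j$.

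Hence $S_j\lesssim\la(1+\la)^{5/4}$, and the sum in $j$ converges.

\smallskip\noindent$\bullet$ \underline{The contribution of $f$.}
Put $t_0=t$ and $t_{n+1}=(t_n-1)_+/2$. The intervals $J(t_n)$ with $t_n>0$ cover $]0,t]$, and $\w{t_n}=2^{-n}\w t$ for these $n$.

For $n\le1$, Young's inequality, \eqref{mr} and $w(t)\le w(t_n)$ show that $f\mathbf 1_{J(t_n)}$ contributes at most $C\|f\|_{L^1(J(t_n);\cN^0(t_n))}$.

For $n\ge2$, the distance from $J(t_n)$ to $J(t)$ is at least $\w t/4$. By \eqref{mr} and \eqref{kappa} we gain a factor $e^{-c\kappa^2}$, and
\[
w(t)e^{-c\kappa^2}\lesssim\mu^{\frac12}\kappa^{-\frac14}=2^{-\frac n8}\mu^{\frac12}\kappa(t_n)^{-\frac14}\le2^{-\frac n8}w(t_n).
\]
So the contribution is at most $C2^{-n/8}\|f\|_{L^1(J(t_n);\cN^0(t_n))}$. Summing in $n$ completes the proof.
\end{proof}

\begin{prop}\label{main}
If $c_0$ is small enough, then $\cY(t)\lesssim\e$ for all $t<T^*$. Moreover,
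\begin{equation}\label{inf}
\|\na Y(t)\|_{L^\infty}+\|(\na u,p)\|_{L^1(J(t);L^\infty)}+\|(u,\bb)\|_{L^2(J(t);L^\infty)}\lesssim\e.
\end{equation}
\end{prop}

\begin{proof}
Let $\cX(t)=\sup_{[0,t]}\cY$. Suppose that $\e+\cX(t)\le c_1$, where $c_1$ is a small absolute constant, and let $\tau\le t$. Write $\na Y=\na Y^\flat+\na\bar Y$. By Lemma \ref{prod} and \eqref{frozen}, multiplication by an entry of $\na Y(\tau)$ has norm $\lesssim\e+\cX(t)$ on $\cN^0(\tau)$ and on $\cN^1(\tau)$. The same holds for the entries of $A-Id$ and $AA^T-Id$, which are polynomials in $\na Y$ without constant term.

Therefore \eqref{P}, \eqref{emb} and \eqref{p1} give, at time $\tau$,
\[
\|\na P\|_{\cN^0(\tau)}\lesssim c_1\|\na P\|_{\cN^0(\tau)}+\|(Y_t,\p_3Y)\|^2_{\cN^1(\tau)}.
\]
The left side is finite by \eqref{reg}, so the first term on the right can be absorbed. Using \eqref{f}, we get
\[
\|\na P\|_{\cN^0(\tau)}+\|f\|_{\cN^0(\tau)}\lesssim(\e+\cX(t))\|\na Y_t\|_{\cN^1(\tau)}+\|(Y_t,\p_3Y)\|^2_{\cN^1(\tau)}.
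\]
We integrate over the intervals $J(\tau')$, $\tau'\le t$, and apply Lemma \ref{linear}. This yields
\[
\cX(t)\le C_1\e+C_1(\e+\cX(t))\cX(t).
\]
The same lemma gives $\cX(0)\le C_1\e$. By continuity, $\cX\le2C_1\e$ on $[0,T^*[$ if $c_0$ is small.

Finally, \eqref{inf} follows from \eqref{emb}, the above bound on $\na P$, the inequality $\|\na Y^\flat\|_{L^\infty}\lesssim\|\na Y_0\|_{L^\infty}$ and the identity $(\na u)\circ X=\na Y_t\,A$.
\end{proof}

\section{The decay of the solutions to \eqref{lag}}\label{S5}

In this section $s=2$. We write $E(t)=\|(u,\bb)(t)\|_{H^2}$ and $\Lambda(t)=\|\na W(t)\|_{H^2}$.

\begin{lem}\label{comp}
At each time $t<T^*$, one has for all $g\in H^2$
\begin{align}
\|g\,\na Y\|_{H^2}&\lesssim\e\|g\|_{H^2}+\Lambda\|g\|_{L^\infty},\label{c1}\\
\|g\circ X\|_{H^2}&\lesssim\|g\|_{H^2}+\Lambda\|g\|_{L^\infty},\label{c2}\\
\|g\|_{H^2}&\lesssim\|g\circ X\|_{H^2}+\Lambda\|g\|_{L^\infty}.\label{c3}
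\end{align}
\end{lem}

\begin{proof}
Split $Y=Y_0+W$, and note that $\|\na W\|_{L^\infty}\lesssim\e$ by \eqref{inf}. For the part $Y_0$ in \eqref{c1}, we use \eqref{Y0est} and the algebra property of $H^2(\Sigma_n)$. For the part $W$, we use the Moser inequality.

Since $X$ is uniformly bi-Lipschitz, $\|g\circ X\|_{H^1}\sim\|g\|_{H^1}$. Moreover
\[
\na^2(g\circ X)=(\na^2g\circ X)(\na X,\na X)+(\na g\circ X)\na^2Y.
\]
The embedding $H^1(\Sigma_n)\subset L^4(\Sigma_n)$ gives $\|(\na g\circ X)\na^2Y_0\|_{L^2}\lesssim\e\|g\|_{H^2}$. The Gagliardo--Nirenberg inequality gives
\[
\|\na g\|_{L^4}\|\na^2W\|_{L^4}\lesssim\bigl(\|g\|_{L^\infty}\|g\|_{H^2}\,\e\Lambda\bigr)^{\frac12}\le\e\|g\|_{H^2}+\Lambda\|g\|_{L^\infty}.
\]
This proves \eqref{c2}. It also proves \eqref{c3}, after the term $\e\|g\|_{H^2}$ is absorbed.
\end{proof}

\begin{prop}\label{propdecay}
Let $\alpha\in\{0,\frac14\}$. Let $D_0=\|u_0\|_{H^2}+\|\phi\|_{\ell^1H^3}$ and $D_{1/4}=D_0+\|u_0\|_{\dot B^{-1/2}_{2,\infty}}$. If $c_0$ is small enough and $D_\alpha<\infty$, then for all $t<T^*$,
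\[
E(t)\lesssim D_\alpha\w t^{-\alpha}\quad\text{and}\quad\Lambda(t)\lesssim D_\alpha\w t^{\frac12-\alpha}.
\]
\end{prop}

\begin{proof}
Let $\nu=\frac12-\alpha$, fix $T<T^*$, and set
\[
M=\sup_{t\le T}\w t^\alpha E(t),\qquad M'=\sup_{t\le T}\w t^{-\nu}\Lambda(t).
\]
Both are finite. We shall use the following consequence of the covering by the intervals $J(t_n)$: if $G\ge0$ and $\int_{J(t)}G\le C\w t^\nu$ for all $t\le T$, then $\int_0^tG\lesssim C\w t^\nu$.

\smallskip\noindent$\bullet$ \underline{The energy estimate in Eulerian coordinates.}
In the $H^2$ energy identity for $(u,\bb)$, the linear terms $\p_3\bb$ and $\p_3u$ cancel. The Moser inequalities bound $\bb\cdot\na u$ in $H^2$, and the commutators $[\p^\gamma,u\cdot\na]\bb$, $|\gamma|\le2$, in $L^2$, by
\[
C\bigl(\|\na u\|_{L^\infty}\|\bb\|_{H^2}+\|\bb\|_{L^\infty}\|\na u\|_{H^2}\bigr).
\]
The Lorentz force is $\dv(\bb\otimes\bb)$, and $\|\bb\otimes\bb\|_{H^2}\lesssim\|\bb\|_{L^\infty}\|\bb\|_{H^2}$. The term $u\cdot\na u$ contributes at most $C\|\na u\|_{L^\infty}E^2$. Hence
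\[
\frac d{dt}E^2+\|\na u\|_{H^2}^2\lesssim\bigl(\|\na u\|_{L^\infty}+\|\bb\|_{L^\infty}^2\bigr)E^2.
\]
By \eqref{inf} and Gronwall's lemma,
\begin{equation}\label{mono}
E(t)+\|\na u\|_{L^2(\tau,t;H^2)}\lesssim E(\tau)\quad\text{for }\tau\in J(t).
\end{equation}
Also $\|p\|_{H^2}\lesssim\|(u,\bb)\|_{L^\infty}E$. Thus the Cauchy--Schwarz inequality and \eqref{inf} give
\begin{equation}\label{up}
\|\na u\|_{L^1(J(t);H^2)}\lesssim M\w t^\nu,\qquad\|p\|_{L^1(J(t);H^2)}\lesssim\e M\w t^\nu.
\end{equation}

\noindent$\bullet$ \underline{The estimate of $W$ and $F$.}
Since $\na Y_t=(\na u\circ X)(Id+\na Y)$, Lemma \ref{comp} gives $\|\na Y_t\|_{H^2}\lesssim\|\na u\|_{H^2}+\Lambda\|\na u\|_{L^\infty}$. By \eqref{inf} and \eqref{up},
\[
\Lambda(t)\le\|\na Y_t\|_{L^1(0,t;H^2)}\lesssim(M+\e M')\w t^\nu.
\]
Hence $M'\lesssim M$. Repeated use of Lemma \ref{comp} in \eqref{f} yields
\[
\|F\|_{H^2}\lesssim\e\|\na Y_t\|_{H^2}+\|p\|_{H^2}+\Lambda\|(\na u,p)\|_{L^\infty}.
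\]
Consequently
\begin{equation}\label{Fest}
\|F\|_{L^1(0,t;H^2)}\lesssim\e M\w t^\nu.
\end{equation}

\noindent$\bullet$ \underline{The closure of the estimate.}
We claim that
\begin{equation}\label{L2}
\|(Y_t,\p_3Y)\|_{L^2(0,t;H^2)}\lesssim D_\alpha\w t^\nu+\|F\|_{L^1(0,t;H^2)}.
\end{equation}
We use \eqref{duh}. The forcing term is controlled by the bound $\|m_2\|_{L^2(\R^+)}\lesssim1$, since $f=\dv F$. For $\alpha=0$, the data terms are controlled because $K'$, $\xi_3K$ and $K_0$ are bounded.

For $\alpha=\frac14$, Lemma \ref{kernel} bounds the square of the contribution of $Y_1$ by
\[
\sum_j(1+\la)^4\min(t,\la^{-2})\|\D_jY_1\|_{L^2}^2\lesssim\|Y_1\|_{H^2}^2+\sqrt t\,\|Y_1\|^2_{\dot B^{-1/2}_{2,\infty}}.
\]
By Lemma \ref{kernel} and \eqref{beta}, the square of the contribution of $\beta$ is at most a constant times
\[
D_0^2\sum_{j,\ell}\frac{\mu\min(t,\omega^{-1})}{(1+\la)^2}\lesssim D_0^2\sum_j\frac{\la\min(t,\la^{-2})+\la\sqrt t}{(1+\la)^2}\lesssim D_0^2\sqrt t.
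\]
This proves \eqref{L2}.

Now \eqref{c3}, \eqref{inf}, \eqref{Fest} and \eqref{L2} give $\|E\|_{L^2(J(t))}\lesssim(D_\alpha+\e M)\w t^\nu$. For $t\ge1$ we have $|J(t)|=\w t/2$, so \eqref{mono} implies $E(t)\lesssim(D_\alpha+\e M)\w t^{-\alpha}$. For $t\le1$, \eqref{mono} gives $E(t)\lesssim E(0)\lesssim D_0$. Therefore $M\lesssim D_\alpha+\e M$, and $M'\lesssim M\lesssim D_\alpha$.
\end{proof}

\section{The proof of Theorems \ref{thm1} and \ref{thm2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $T^*<\infty$. For $t<T^*$, the interval $[0,t]$ is covered by a bounded number of intervals $J(t_n)$. Then \eqref{inf} contradicts the criterion of Proposition \ref{local}. Hence $T^*=\infty$.

The bound \eqref{lip} follows from \eqref{inf}, because $J(2t+1)=[t,2t+1]$, $\bb\circ X=\p_3Y$ and $\na\Phi(t)\circ X_0=\na X(t)(\na X_0)^{-1}$. The estimates \eqref{stab} and \eqref{decay} are the two cases of Proposition \ref{propdecay}.
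\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Constants here depend on the data. The function $\mathfrak g$ in \eqref{hol} is a nonzero element of $H^3(\R^2)$. So there are $k\in\{1,2\}$ and $\psi\in C_c^\infty(\R^2;\R^3)$ with $\int\p_k\mathfrak g\cdot\psi\,dz_\hh=1$. Define
\[
y(t,z_3)=\int_{\R^2}\p_kY(t,z_\hh,z_3)\cdot\psi(z_\hh)\,dz_\hh.
\]
Then $y(0,-\infty)=0$ and $y(0,+\infty)=1$. By Proposition \ref{propdecay} and an integration by parts,
\begin{equation}\label{y}
\|y(t)-y(0)\|_{L^2(\R)}\le C\w t^{\frac14},\qquad\|\p_3y(t)\|_{L^2(\R)}\le C\|\bb(t)\|_{L^2}\le C\w t^{-\frac14}.
\end{equation}
For a function $g$ on $\R$, let $I_R(g)=R^{-1}\int_R^{2R}(g(r)-g(-r))\,dr$. Clearly
\[
|I_R(g)|\le2\min\bigl(\|g\|_{L^\infty},\ R^{-\frac12}\|g\|_{L^2},\ R^{\frac12}\|g'\|_{L^2}\bigr),
\]
and $I_R(y(0))\to1$ as $R\to\infty$.

Take $R=L\w t^{1/2}$, with $L$ large and independent of $t$. The first bound in \eqref{y} gives $I_R(y(t))\ge\frac12$. Hence $\frac12\le CR^{1/2}\|\bb(t)\|_{L^2}$, which is the first part of \eqref{lower}.

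Keep the same $R$, and define $t'$ by $\w{t'}=N\w t$. By \eqref{y}, $|I_R(y(t'))|\le CL^{1/2}N^{-1/4}\le\frac14$ if $N$ is large, independently of $t$. Therefore
\[
\frac18\le\|y(t')-y(t)\|_{L^\infty}\le C\int_t^{t'}\|\na Y_t\|_{L^\infty}\,d\tau\le C\int_t^{t'}\|\na u\|_{L^\infty}\,d\tau.
\]
Summing over $\w t=1,N,N^2,\dots$ gives the second part of \eqref{lower}.
\end{proof}

\section{The proof of Theorem \ref{thm3}}\label{S7}

Let $(r,\theta)$ be polar coordinates in $\R^2$, and let $x_\hh^\perp=(-x_2,x_1)$. Fix a nonzero $\rho\in C_c^\infty(]1,2[)$ and set
\[
\Psi_0=\tfrac14\rho(r)\sin(4\theta)\,x_\hh^\perp,\qquad\psi_0=\dv\Psi_0=\rho(r)\cos(4\theta).
\]
We first solve the limit problem in the plane.

\begin{lem}\label{plane}
Let $M>0$. There exist a field $V=\Omega(r)x_\hh^\perp$ with $\Omega\in C_c^\infty(]0,3[)$ and $\|V\|_{H^m}\le1$, a time $\tau_*>0$, and vector fields $\Psi,\Upsilon\in C^\infty([0,\tau_*];H^\infty(\R^2))$, with the following properties. Both $\Psi$ and $\Upsilon$ are odd in $x_\hh$, $\Psi$ is supported in $\{r\le3\}$, and $\Psi(0)=\Psi_0$. The functions $\psi=\dv\Psi$ and $v=\dv\Upsilon$ satisfy
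\begin{equation}\label{limit}
\p_\tau\psi=V\cdot\na v,\qquad-\D v=V\cdot\na\psi,
\end{equation}
and
\begin{equation}\label{big}
\|\psi(\tau_*)\|_{H^\sigma}\ge2M,\qquad\Bigl\|\int_0^{\tau_*}\na v\,d\tau\Bigr\|_{L^\infty}\ge2M.
\end{equation}
\end{lem}

\begin{proof}
Let $Lg=V\cdot\Q(Vg)$, where $\Q$ now acts in $\R^2$. The operator $L$ is bounded on every $H^k(\R^2)$. It is self-adjoint on $L^2$, with $(Lg|g)=\|\Q(Vg)\|_{L^2}^2$. It commutes with rotations, so it preserves the space of $L^2$ functions of the form $g_1(r)\cos4\theta+g_2(r)\sin4\theta$. In this space, $Lg=0$ is equivalent to $\dv(Vg)=\Omega\,\p_\theta g=0$, that is, to $\Omega g=0$. By the spectral theorem,
\[
\psi(\tau):=e^{-\tau L}\psi_0\longrightarrow\psi_\infty:=\mathbf 1_{\{\Omega=0\}}\psi_0\quad\text{in }L^2\text{ as }\tau\to\infty.
\]

The field $V\psi$ is compactly supported and contains only the angular modes $3$ and $5$. Its moments of order at most $2$ therefore vanish. So $\Upsilon=(-\D)^{-1}(V\psi)$ belongs to $H^\infty$, and it is odd. With $v=\dv\Upsilon$ and $\Psi=\Psi_0+\int_0^\tau Vv\,d\tau'$, we have $\psi=\dv\Psi$ and \eqref{limit}.

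Now choose $\Omega$ so that its zero set in $[1,2]$ is $\{\sin Nr\le0\}\cap[1,2]$. As $N\to\infty$, $\psi_\infty$ converges weakly to $\psi_0/2$, while $\|\psi_\infty\|^2_{L^2}\to\|\psi_0\|_{L^2}^2/2$. So no subsequence converges strongly. By Rellich's theorem, $\|\psi_\infty\|_{H^\sigma}\to\infty$, the value $+\infty$ being allowed. Fix $N$ such that $\|\psi_\infty\|_{H^\sigma}>2M$ and $\psi_\infty\neq\psi_0$.

Multiplying $\Omega$ by a small constant does not change $\psi_\infty$. We can thus ensure that $\|V\|_{H^m}\le1$ and $\|\psi_\infty-\psi_0\|_{L^2}>2M\|V\|_{L^2}$. Then \eqref{big} holds for large $\tau_*$, by lower semicontinuity of the $H^\sigma$ norm and the identity $\psi(\tau_*)-\psi_0=V\cdot\int_0^{\tau_*}\na v\,d\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In this proof $\e,\de\in]0,1/2[$ are parameters, and $\gamma=\de/\e$. We set
\[
\tau=\e^2t,\qquad y=(x_\hh,\de x_3),\qquad\na_\de=(\na_\hh,\de\p_{y_3}),
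\]
and $(\bb,u,p)(t,x)=(\e H,\e^2U,\e^2\Pi)(\tau,y)$. Let $\dv_\de$ and $\D_\de$ be the operators associated with $\na_\de$. Then \eqref{mhd} becomes
\begin{equation}\label{scaled}
\left\{\begin{array}{l}
\e^2(\p_\tau U+U\cdot\na_\de U)-\D_\de U+\na_\de\Pi-\gamma\p_{y_3}H-H\cdot\na_\de H=0,\\
\p_\tau H+U\cdot\na_\de H-\gamma\p_{y_3}U-H\cdot\na_\de U=0,\\
\dv_\de U=\dv_\de H=0.
\end{array}\right.
\end{equation}

\noindent$\bullet$ \underline{The approximate solution.}
Fix $\zeta_0,\zeta_1\in C_c^\infty(\R)$, functions of $y_3$, with $\zeta_1=1$ on $[0,1]$ and $\zeta_0=1$ on the support of $\zeta_1$. With the objects of Lemma \ref{plane}, define
\begin{gather*}
H^a=(\zeta_0V-\de\zeta_1'\Psi,\ \zeta_1\psi),\qquad U^a=(-\de\zeta_1'\Upsilon,\ \zeta_1v),\\
\Pi^a=\zeta_0^2\int_r^\infty r'\Omega(r')^2\,dr'.
\end{gather*}
Then $\dv_\de H^a=\dv_\de U^a=0$. We take $u_0=0$ and $\phi(x)=\e H^a(0,x_\hh,\de x_3)$. This field is smooth, divergence free and supported in $O(\de^{-1})$ slabs. Since $\|V\|_{H^m}\le1$, we have $\|\phi\|_{\ell^qH^m}\le C_0\e\de^{-1/q}$, where $C_0\ge1$ does not depend on $M$. We now choose
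\[
M=C_0\eta^{-2},\qquad\de=(C_0\e/\eta)^q,
\]
and let $\e\to0$. Thus $\|\phi\|_{\ell^qH^m}\le\eta$ and $\gamma=O(\e^{q-1})$. From now on, constants may depend on everything except $\e$, and norms are taken in the variable $y$.

Let $R_1,R_2$ be the left sides of the first two equations of \eqref{scaled}, evaluated at $(U^a,H^a,\Pi^a)$. The terms which carry no factor $\e^2$, $\de$ or $\gamma$ cancel, by \eqref{limit} and $V\cdot\na V=-\Omega^2x_\hh$. Moreover
\[
\gamma\p_{y_3}H^a=\gamma(\zeta_0'V,\zeta_1'\psi)+O(\de),
\]
and the first term is a horizontal divergence, because $\psi=\dv\Psi$ and $V$ has a compactly supported stream function. Hence $R_1=\dv_\hh S+R_1'$, where on $[0,\tau_*]$
\begin{equation}\label{res}
\|S\|_{H^3}+\|R_2\|_{H^3}\lesssim\gamma,\qquad\|R_1'\|_{H^3}\lesssim\e^2+\de=\e(\e+\gamma).
\end{equation}

\noindent$\bullet$ \underline{The estimate of the error.}
The differences $\widetilde U=U-U^a$, $\widetilde H=H-H^a$ and $\widetilde\Pi=\Pi-\Pi^a$ satisfy
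\begin{align*}
\e^2\p_\tau\widetilde U-\D_\de\widetilde U+\na_\de\widetilde\Pi-\gamma\p_{y_3}\widetilde H&=\dv_\de(H\otimes H-H^a\otimes H^a)\\
&\quad-\e^2(U\cdot\na_\de\widetilde U+\widetilde U\cdot\na_\de U^a)-R_1,\\
\p_\tau\widetilde H-\gamma\p_{y_3}\widetilde U+U\cdot\na_\de\widetilde H&=H\cdot\na_\de\widetilde U+\widetilde H\cdot\na_\de U^a-\widetilde U\cdot\na_\de H^a-R_2.
\end{align*}
Let
\[
\cE=\e^2\|\widetilde U\|_{H^3}^2+\|\widetilde H\|_{H^3}^2,\qquad\cD=\|\na_\de\widetilde U\|_{H^3}^2,
\]
so that $\cE(0)\lesssim\e^2$. We work on the largest subinterval $[0,\tau_1[$ of $[0,\tau_*]$ on which the solution exists and $|\log\e|\,\cE\le1$. Take the $H^3$ inner product of the two equations with $\widetilde U$ and $\widetilde H$. The pressure drops out and the terms with $\gamma\p_{y_3}$ cancel.

We have $\|H\|_{H^3}+\e\|U\|_{H^3}\lesssim1$, and $H^3$ is an algebra. Integrating the divergence terms by parts and using \eqref{res}, we see that all remaining terms but two are bounded by
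\begin{equation}\label{good}
C(\sqrt\cE+\e+\gamma)(\sqrt\cE+\sqrt\cD).
\end{equation}
The two exceptions come from $\widetilde U\cdot\na_\de H^a$ and $U\cdot\na_\de\widetilde H$. They involve low horizontal frequencies of $\widetilde U$, which $\cD$ does not control.

For the first one we use symmetry. By uniqueness, the solution is invariant under the rotation by $\pi$ about the vertical axis. So the horizontal part $\widetilde U^\hh$ is odd in $x_\hh$. Wirtinger's inequality on circles gives $\|r^{-1}g\|_{L^2}\le\|\na_\hh g\|_{L^2}$ for odd $g$, and we apply this to $\p_{y_3}^k\widetilde U^\hh$, $k\le3$. As $H^a$ is supported in $\{r\le3\}$, we obtain $\|\widetilde U^\hh\cdot\na_\hh H^a\|_{H^3}\lesssim\sqrt\cD$. Also $\|\de\widetilde U^3\p_{y_3}H^a\|_{H^3}\lesssim\gamma\sqrt\cE$. So this term obeys \eqref{good}.

For the second one, the field $(U^\hh,\de U^3)$ is divergence free in $y$, so only the commutators with $\p^\alpha$, $|\alpha|\le3$, contribute. Split $\widetilde U=U'+U''$, where $U'$ carries the frequencies $|\xi_\hh|\le1$. Then $\|U''\|_{H^3}\le\sqrt\cD$. Cutting further at $|\xi_\hh|=\e$ and using the Cauchy--Schwarz inequality in $\xi_\hh$, we find
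\begin{equation}\label{log}
\sum_{|\alpha|\le3}\|\p^\alpha U'\|_{L^2_\vv(L^\infty_\hh)}+\sum_{|\alpha|\le2}\|\p^\alpha U'\|_{L^\infty}\lesssim\sqrt\cE+\sqrt{|\log\e|\,\cD}.
\end{equation}
For $U^a+U''$ we use the standard $H^3$ commutator estimate. For $U'$ we use \eqref{log}; when three derivatives fall on $U'$, we put $\na\widetilde H$ in $L^\infty_\vv(L^2_\hh)$. This gives
\[
|(U\cdot\na_\de\widetilde H\,|\,\widetilde H)_{H^3}|\lesssim\bigl(1+\sqrt{|\log\e|\,\cD}\bigr)\cE\lesssim\cE+\sqrt{\cD\cE}.
\]

Altogether, $\cE'+\cD\lesssim\cE+(\e+\gamma)^2$. By Gronwall's lemma,
\begin{equation}\label{err}
\sup_{[0,\tau_1[}\cE+\int_0^{\tau_1}\cD\,d\tau\lesssim(\e+\gamma)^2.
\end{equation}
Since $q>1$, we have $|\log\e|(\e+\gamma)^2\to0$. So for small $\e$, continuity and Proposition \ref{local} show that the solution is smooth on $[0,\tau_*]$ and that \eqref{err} holds on the whole of this interval.

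\smallskip\noindent$\bullet$ \underline{The lower bounds.}
Let $T=\tau_*/\e^2$. By \eqref{err}, $\widetilde H(\tau_*,\cdot,y_3)\to0$ in $H^1(\R^2)$, uniformly in $y_3$. Thus \eqref{big} gives, for small $\e$,
\[
\|\bb^3(T,\cdot,x_3)\|_{H^\sigma(\R^2)}\ge\e M\quad\text{for }0\le x_3\le\de^{-1}.
\]
The first norm in \eqref{growth} is therefore at least $\e\de^{-1/q}M=\eta^{-1}$.

In the variables $(\tau,y)$, fluid particles move with velocity $(U^\hh,\de U^3)$. By \eqref{log} and \eqref{err}, this velocity tends to $0$ in $L^1(0,\tau_*;L^\infty)$, and so does $\na_\de\widetilde U$. Consider the particle which starts at $y=(x_\hh,\frac12)$. Along its path, $G=\na_x\Phi$ solves $\p_\tau G=(\na_\de U)G$. The coefficient converges in $L^1(0,\tau_*)$ to the matrix whose third row is $(\na v(\tau,x_\hh),0)$ and whose other rows vanish. The product of any two such matrices is zero. Hence
\[
\na_\hh\Phi^3\bigl(T,x_\hh,\tfrac1{2\de}\bigr)\longrightarrow\int_0^{\tau_*}\na v(\tau,x_\hh)\,d\tau.
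\]
By \eqref{big}, $\|\na\Phi(T)\|_{L^\infty}\ge M\ge\eta^{-1}$ for small $\e$. This proves \eqref{growth}.
\end{proof}

\appendix
\section{The proof of Lemma \ref{straight}}

Let $\mathcal S$ be the closed ball of radius $c_2$ in $\ell^\infty H^3$. By the Sobolev embedding on slabs, we can fix $c_2$ so that every $Y\in\mathcal S$ is $C^1$ with $\|Y\|_{W^{1,\infty}}\le\frac12$. Then $X=z+Y$ is a bi-Lipschitz $C^1$ diffeomorphism, and $X(\Sigma_n)\subset\R^2\times]n-1,n+2[$. The chain rule gives
\begin{equation}\label{slab}
\|g\circ X\|_{H^k(\Sigma_n)}\lesssim\sum_{|n'-n|\le1}\|g\|_{H^k(\Sigma_{n'})},\qquad k=0,1,2,3.
\end{equation}
Here the terms containing $\na^2Y$ are estimated in $L^4\times L^4$, and the term $(\na g\circ X)\na^3Y$ in $L^\infty\times L^2$.

Define
\[
\mathcal TY(z)=\int_{-\infty}^{z_3}(\phi\circ X)(z_\hh,z_3')\,dz_3'.
\]
Horizontal derivatives of $\mathcal TY$ are estimated by Minkowski's inequality, and all its other derivatives are derivatives of $\phi\circ X$. With \eqref{slab}, this gives
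\[
\|\mathcal TY\|_{\ell^\infty H^3}\lesssim\|\phi\circ X\|_{\ell^1H^3}\lesssim\|\phi\|_{\ell^1H^3}.
\]
Moreover $\sum_n\|\na\phi\|_{L^\infty(\Sigma_n)}\lesssim\|\phi\|_{\ell^1H^3}$, so that
\[
\|\mathcal TY-\mathcal TY'\|_{L^\infty}\lesssim\|\phi\|_{\ell^1H^3}\|Y-Y'\|_{L^\infty}.
\]
By weak compactness, $\mathcal S$ is complete for the uniform distance. For small $c_0$, the map $\mathcal T$ thus has a fixed point $Y_0\in\mathcal S$, which satisfies \eqref{Y0} and \eqref{Y0est}.

Differentiating \eqref{Y0}, we get $\p_3\na X_0=(\na\phi\circ X_0)\na X_0$, and $\na X_0\to Id$ as $z_3\to-\infty$. Since $\dv\phi=0$, Liouville's formula gives $\det\na X_0=1$.

Boundedness of the composition on $H^r$, $0\le r\le3$, follows from \eqref{slab} and interpolation. Composition with $X_0$ or $X_0^{-1}$ is bounded on $L^2$ and on $\dot H^1$, hence on $\dot B^{1/2}_{2,1}$ by real interpolation. These two operators are adjoint to each other, because $X_0$ preserves volume. By duality they are also bounded on $\dot B^{-1/2}_{2,\infty}$.\qed

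\end{document}
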